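\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[numbers,sort&compress]{natbib}

\title[ ]{A SHORT PROOF OF ANDERSON LOCALIZATION FOR THE LONG RANGE MARYLAND MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Anderson localization, Maryland model, completeness of eigenfunctions.}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Anderson localization for the long range Maryland model,
for all couplings, all Diophantine frequencies and all admissible phases.
Bessel's inequality shows that the continuous subspace is finite dimensional, and so it is zero.
\end{abstract}

\maketitle

\section{Introduction and main result}

A quasi-periodic Schr\"odinger operator on $\ell^2(\mathbb{Z})$ has the form
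\begin{equation*}
H=v(x+n\omega)\delta_{nn'}+\epsilon\Delta,
\end{equation*}
with $v$ a function on $\mathbb{T}=\mathbb{R}/\mathbb{Z}$ and $\Delta$ the nearest neighbour hopping.
It satisfies Anderson localization if its eigenfunctions are complete and decay exponentially.
Bourgain and Goldstein \cite{BG} proved this for nonconstant real analytic $v$, small $\epsilon$,
fixed $x$ and almost every $\omega$.

In a long range model, $\Delta$ is replaced by the Toeplitz operator $S_\phi(n,n')=\hat\phi(n-n')$,
where $\phi:\mathbb{T}\to\mathbb{R}$ satisfies, for some $\rho>0$,
\begin{equation}\label{decay}
|\hat\phi(n)|<e^{-\rho|n|},\quad\forall n\in\mathbb{Z}.
\end{equation}
For real analytic $v$ this case was treated by Bourgain \cite{B05}.

The Maryland model of Grempel, Fishman and Prange \cite{GFP} has an unbounded potential:
\begin{equation}\label{H}
H=H_\omega(x)=\tan\pi(x+n\omega)\delta_{nn'}+\epsilon S_\phi.
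\end{equation}
It is defined when
\begin{equation}\label{phase}
x+n\omega-\tfrac12\notin\mathbb{Z},\quad\forall n\in\mathbb{Z}.
\end{equation}
Since $S_\phi$ is bounded and self-adjoint, $H$ is self-adjoint on the domain of its diagonal part.
We write $\omega\in DC$ if, for some $c,A>0$,
\begin{equation}\label{DC}
\|k\omega\|>c|k|^{-A},\quad\forall k\in\mathbb{Z}\setminus\{0\}.
\end{equation}
Shi and Yuan \cite[Theorem 1.1]{SY} proved that for fixed $x_0$ and $0<\epsilon<\epsilon_0(\rho)$,
the operator $H_\omega(x_0)$ satisfies Anderson localization for almost all $\omega\in DC$.
They use large deviations, Green's function estimates, semi-algebraic sets and Shnol's theorem.
Recently, Cao \cite{C} obtained uniform localization at small coupling for general H\"older monotone
potentials, also through Green's function estimates.

The shortest earlier proofs that we know are older and work at every coupling.
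A Cayley transform turns the eigenvalue equation into a cohomological equation,
which gives explicit eigenfunctions \cite{GFP}. What remains is to prove that they are complete.
Figotin and Pastur \cite{FP}, \cite[Section 18]{PF} did this for long range operators on $\mathbb{Z}^d$,
starting from a representation of the resolvent.
Simon \cite{S}, \cite[Section 10.3]{CFKS} did it for nearest neighbour hopping,
by finding all polynomially bounded solutions and applying the generalized eigenfunction expansion;
see also \cite{JL}.
Pastur and Shamis \cite{PS}, who take completeness from \cite{PF}, showed that the eigenfunctions
decay uniformly in the energy.

We give a new proof of the following statement.

\begin{thm}\label{main}
Let $H$ be the operator (\ref{H}), with $\epsilon\in\mathbb{R}$ and $\phi$ real-valued,
and assume (\ref{decay}), (\ref{phase}), (\ref{DC}). Choose $0<\gamma<r<\rho$ such that
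\begin{equation}\label{r}
|\epsilon|\sum_{k\in\mathbb{Z}}e^{-\rho|k|}\big(e^{r|k|}-1\big)\leq\frac12.
\end{equation}
Then $H$ has an orthonormal basis of eigenfunctions $(\psi_j)_{j\in\mathbb{Z}}$, with distinct eigenvalues, and
\begin{equation}\label{ule}
|\psi_j(n)|\leq Ce^{-\gamma|n-j|},\quad\forall j,n\in\mathbb{Z},
\end{equation}
where $C$ is independent of $j,n,x$. In particular, $H$ satisfies Anderson localization.
\end{thm}

Condition (\ref{r}) does not restrict $\epsilon$, since the sum tends to $0$ as $r\to0$.
It only fixes the decay rate. For example, if $|\epsilon|<\epsilon_0(\rho)$, we may take $r=\rho/2$ and $\gamma=\rho/4$.
For fixed $x_0\neq\frac12$, condition (\ref{phase}), which is also assumed in \cite{SY},
excludes only countably many $\omega$. So Theorem \ref{main} contains the theorem of Shi and Yuan.

The statement is not new, in view of \cite{FP,PS}. Sections 2 and 3 are a compact form of the classical
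computation in \cite{GFP,FP,S}, with constants independent of the energy as in \cite{PS}.
The simplification is in the proof of completeness. We solve $H\xi=E\xi$ in $\ell^2$ only, and find
exactly one eigenfunction $\psi_j$ for each site $j$. The $2N+1$ eigenfunctions with $|j|\leq N$
have a bounded total mass outside the $2N+1$ sites $|n|\leq N$. By Bessel's inequality, this leaves room
for only finitely many further orthonormal vectors. But a finite dimensional invariant subspace without eigenvectors is zero.

This count replaces the resolvent analysis of \cite{FP} and the eigenfunction expansion of \cite{S}.
In particular, we need no Shnol theorem for unbounded long range operators, no distributions and no spectral measures.
Both $x$ and $\omega$ stay fixed throughout. The only tools are Fourier series and elementary Hilbert space theory.

The closest argument that we know is due to Jitomirskaya and Kachkovskiy \cite{JK}.
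They prove completeness of a covariant family of eigenfunctions by averaging Bessel's inequality over the phase.
That gives almost every $x$, and not a prescribed $x_0$.
In \cite{KPS}, completeness holds at every phase because the eigenfunctions are a small perturbation of the
standard basis, which requires $\epsilon$ small in terms of $\omega$.
The double sum that we use is itself familiar. Versions of it count the localization centers of a basis
already known to be complete \cite{dRJLS}, and define the flow of a unitary matrix \cite[Appendix C]{K}.
Proving completeness by reduction to a finite dimensional complement is in the spirit of Birkhoff and Rota \cite{BR}.
We have not found such a count applied to the Maryland model.

Section 2 solves the cohomological equation, Section 3 finds all eigenfunctions,
and Section 4 proves that they are complete.

Our notation is as follows. We put $\|y\|=\mathrm{dist}(y,\mathbb{Z})$,
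$\hat f(k)=\int_0^1f(\theta)e^{-2\pi ik\theta}d\theta$, and
$\Sigma_s=\{\theta\in\mathbb{C}:|\mathrm{Im}\,\theta|\leq s/2\pi\}$.
If $f$ is $1$-periodic and holomorphic near $\Sigma_s$, a shift of the contour gives
\begin{equation}\label{cauchy}
|\hat f(k)|\leq e^{-s|k|}\sup_{\Sigma_s}|f|.
\end{equation}
The hypotheses of Theorem \ref{main} are in force from now on.

\section{A cohomological equation}

This section contains the only use of the bound (\ref{DC}). For $E\in\mathbb{R}$, let
\begin{equation}\label{a}
a_E(\theta)=\frac1\pi\arctan\big(E-\epsilon\phi(\theta)\big),\qquad
\kappa(E)=\int_0^1a_E(\theta)\,d\theta.
\end{equation}
The function $\kappa$ is continuous and strictly increasing, with limits $\pm\frac12$ at $\pm\infty$.
So it is a bijection from $\mathbb{R}$ onto $(-\frac12,\frac12)$.

\begin{lem}\label{cohom}
For each $E\in\mathbb{R}$ there is a $1$-periodic function $h_E$, holomorphic near $\Sigma_\gamma$
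and real on $\mathbb{R}$, such that
\begin{equation}\label{h}
h_E(\theta+\omega)-h_E(\theta)=a_E(\theta)-\kappa(E),\qquad\sup_{\Sigma_\gamma}|h_E|\leq B,
\end{equation}
where $B$ is independent of $E$.
\end{lem}

\begin{proof}
By (\ref{decay}), $\phi$ is holomorphic near $\Sigma_r$. It is real on $\mathbb{R}$, so by (\ref{r}),
\begin{equation}\label{im}
|\mathrm{Im}\,\epsilon\phi(\theta)|\leq|\epsilon|\,|\phi(\theta)-\phi(\mathrm{Re}\,\theta)|\leq\frac12,
\quad\theta\in\Sigma_r.
\end{equation}
The function $\arctan z$ is holomorphic for $|\mathrm{Im}\,z|<1$.
For $|\mathrm{Im}\,z|\leq\frac12$ we have $\mathrm{Re}(1+z^2)\geq\frac34$, and integrating $(1+z^2)^{-1}$
vertically gives $|\arctan z|\leq\frac\pi2+\frac23<\pi$.
Hence $|a_E|\leq1$ on $\Sigma_r$, and $|\hat a_E(k)|\leq e^{-r|k|}$ by (\ref{cauchy}). Let
\begin{equation*}
h_E(\theta)=\sum_{k\neq0}\frac{\hat a_E(k)}{e^{2\pi ik\omega}-1}\,e^{2\pi ik\theta}.
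\end{equation*}
Since $|e^{2\pi ik\omega}-1|\geq4\|k\omega\|>4c|k|^{-A}$, the series converges uniformly on $\Sigma_s$ for each $s<r$.
It satisfies (\ref{h}) with $B=\frac1{4c}\sum_{k\neq0}|k|^Ae^{-(r-\gamma)|k|}$.
For real $\theta$, the terms with indices $k$ and $-k$ are conjugate.
\end{proof}

\section{Eigenfunction estimates}

We now determine every $\ell^2$ solution of $H\xi=E\xi$.
By (\ref{phase}), for each $j\in\mathbb{Z}$ there is a unique $E_j\in\mathbb{R}$ with
\begin{equation}\label{Ej}
\kappa(E_j)\equiv x+j\omega\pmod 1.
\end{equation}
The $E_j$ are distinct, because $\omega$ is irrational.

\begin{prop}\label{eig}
The eigenvalues of $H$ are exactly the $E_j$, $j\in\mathbb{Z}$.
They are simple, and the normalized eigenfunctions $\psi_j$ satisfy (\ref{ule}).
\end{prop}

\begin{proof}
Let $E\in\mathbb{R}$, $\xi\in\ell^2(\mathbb{Z})$ and $\eta=(E-\epsilon S_\phi)\xi\in\ell^2(\mathbb{Z})$.
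Then $\xi$ lies in the domain of $H$ and solves $H\xi=E\xi$ if and only if
$\eta_n=\xi_n\tan\pi(x+n\omega)$ for all $n$. By the identity
\begin{equation*}
(\xi_n+i\eta_n)-e^{2it}(\xi_n-i\eta_n)=2ie^{it}(\eta_n\cos t-\xi_n\sin t)
\end{equation*}
and (\ref{phase}), this is equivalent to
\begin{equation}\label{cayley}
e^{2\pi i(x+n\omega)}(\xi_n-i\eta_n)=\xi_n+i\eta_n,\quad\forall n\in\mathbb{Z}.
\end{equation}

Let $u(\theta)=\sum_n\xi_ne^{2\pi in\theta}$.
The numbers $\xi_n\pm i\eta_n$ are the Fourier coefficients of $(1\pm i(E-\epsilon\phi))u$.
Put $g=(1-i(E-\epsilon\phi))u$. Since $\frac{1+iy}{1-iy}=e^{2i\arctan y}$ for real $y$, (\ref{cayley}) says that
\begin{equation*}
e^{2\pi ix}g(\theta+\omega)=e^{2\pi ia_E(\theta)}g(\theta)\quad\text{in }L^2(\mathbb{T}).
\end{equation*}
Put $p=e^{-2\pi ih_E}g$, and note that $\xi\mapsto p$ is a bijection from $\ell^2(\mathbb{Z})$ onto $L^2(\mathbb{T})$.
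By (\ref{h}), the equation becomes $e^{2\pi ix}p(\theta+\omega)=e^{2\pi i\kappa(E)}p(\theta)$, that is,
\begin{equation*}
\big(e^{2\pi i(x+j\omega)}-e^{2\pi i\kappa(E)}\big)\hat p(j)=0,\quad\forall j\in\mathbb{Z}.
\end{equation*}
There is a nonzero solution exactly when $E=E_j$ for some $j$, and the solutions are then the multiples of
$p=e^{2\pi ij\theta}$. Going back to $\xi$, we get the normalized eigenfunction
\begin{equation}\label{psi}
\psi_j(n)=\frac{\hat w_{E_j}(n-j)}{\|w_{E_j}\|_{L^2(\mathbb{T})}},\qquad
w_E=\frac{E+i}{E+i-\epsilon\phi}\,e^{2\pi ih_E}.
\end{equation}

Let $M=\sup_{\Sigma_r}|\epsilon\phi|$. On $\Sigma_r$ we have $|E+i-\epsilon\phi|\geq\frac12$ by (\ref{im}), and so
\begin{equation*}
\left|\frac{E+i}{E+i-\epsilon\phi}\right|\leq1+2M,\qquad
\left|\frac{E+i-\epsilon\phi}{E+i}\right|\leq1+M.
\end{equation*}
By Lemma \ref{cohom}, $|w_E|\leq(1+2M)e^{2\pi B}$ on $\Sigma_\gamma$ and $|w_E|\geq(1+M)^{-1}$ on $\mathbb{R}$.
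Now (\ref{cauchy}) and (\ref{psi}) give (\ref{ule}) with $C=(1+M)(1+2M)e^{2\pi B}$.
\end{proof}

\section{Proof of Anderson localization}

It remains to prove completeness. We first count dimensions.

\begin{lem}\label{count}
Let $(\psi_j)_{j\in\mathbb{Z}}$ be any orthonormal sequence in $\ell^2(\mathbb{Z})$ satisfying (\ref{ule}).
Then its orthogonal complement $K$ is finite dimensional.
\end{lem}

\begin{proof}
Let $\chi_1,\ldots,\chi_d\in K$ be orthonormal. Bessel's inequality for the $n$-th standard basis vector gives
\begin{equation*}
\sum_{l=1}^d|\chi_l(n)|^2\leq1-\sum_{|j|\leq N}|\psi_j(n)|^2.
\end{equation*}
Sum over $|n|\leq N$. Since each of the $2N+1$ vectors $\psi_j$ has norm one,
\begin{equation*}
\sum_{l=1}^d\sum_{|n|\leq N}|\chi_l(n)|^2
\leq2N+1-\sum_{|j|\leq N}\sum_{|n|\leq N}|\psi_j(n)|^2
=\sum_{|j|\leq N}\sum_{|n|>N}|\psi_j(n)|^2.
\end{equation*}
For each $m$, at most $|m|$ pairs $(j,n)$ in the last sum have $n-j=m$.
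Using (\ref{ule}) and letting $N\to\infty$, we obtain
\begin{equation*}
d\leq C^2\sum_{m\in\mathbb{Z}}|m|e^{-2\gamma|m|}<\infty.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The eigenfunctions $\psi_j$ of Proposition \ref{eig} are orthonormal, because $H$ is self-adjoint and the $E_j$ are distinct.
By Lemma \ref{count}, their orthogonal complement $K$ is finite dimensional.
The bounded injective operator $G=(H-i)^{-1}$ maps $K$ into itself, since $G^*\psi_j=(E_j+i)^{-1}\psi_j$.

Suppose $K\neq\{0\}$. Then $G\chi=\mu\chi$ for some nonzero $\chi\in K$ and some $\mu\neq0$.
So $\chi$ is in the domain of $H$, and $H\chi=(i+\mu^{-1})\chi$.
By Proposition \ref{eig}, $\chi$ is a multiple of some $\psi_j$, which contradicts $0\neq\chi\in K$.
Hence $K=\{0\}$, and $(\psi_j)_{j\in\mathbb{Z}}$ is an orthonormal basis.
\end{proof}

\begin{rem}
The bound (\ref{ule}) alone does not give $K=\{0\}$: remove one vector from the standard basis and relabel the rest in order.
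It matters that Proposition \ref{eig} lists all the eigenfunctions.
Also, Lemma \ref{count} uses that the boundary of an interval has bounded size.
So, unlike the method of \cite{FP}, this argument is specific to the lattice $\mathbb{Z}$.
\end{rem}

\end{document}
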